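# One coboundary proves the path-integral formula for arithmetic linking numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung, Kim, Kim, Pappas, Park and Yoo evaluated the abelian arithmetic Chern–Simons path integral in terms of arithmetic linking numbers. The substance of their theorem is that a certain cup-product pairing is symmetric. We prove this symmetry by writing down one 2-cochain with two terms and computing its coboundary. The formula then follows by completing a square.

## 1. The theorem

We use the definitions of [CKKPPY]. Let $p$ be an odd prime and $F$ a number field containing $\mu_{p^2}$, so that $F$ is totally imaginary. Let $X=\operatorname{Spec}\mathcal O_F$, and fix an isomorphism $\zeta:\mathbb Z/p\to\mu_p$. Cohomology of $X$ is étale cohomology. Put
$$H=H^1(X,\mathbb Z/p),\qquad E=\operatorname{Ext}^2_X(\mathbb Z/p,\mathbb G_m)\simeq \operatorname{Cl}(F)/p .$$

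Artin–Verdier duality [Maz] provides an isomorphism $\operatorname{inv}:H^3(X,\mathbb G_m)\to\mathbb Q/\mathbb Z$ and a perfect pairing of finite groups
$$\langle\ ,\ \rangle:H\times E\to \tfrac1p\mathbb Z/\mathbb Z.$$
Write $\operatorname{Inv}$ for the composite $H^3(X,\mu_p)\to H^3(X,\mathbb G_m)\to\mathbb Q/\mathbb Z$. Let $\delta:H^1(X,\mu_p)\to H^2(X,\mu_p)$ be the connecting map of the exact sequence of constant étale sheaves
$$1\to\mu_p\to\mu_{p^2}\xrightarrow{\ p\ }\mu_p\to1 .$$
A linear map $d:H\to E$ and a bilinear pairing on $H$ are defined by
$$(\alpha,\beta)=\langle\alpha,d\beta\rangle=\operatorname{Inv}(\alpha\cup\delta\zeta_*\beta).\tag{1}$$

An ideal $I$ is *$p$-homologically trivial* if its class $[I]\in E$ lies in $\operatorname{Im}d$. The height pairing of two such ideals is
$$ht_p(I,J)=\langle\sigma,[J]\rangle,\qquad\text{where } d\sigma=[I].$$
For prime ideals this is the arithmetic linking number.

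Let $K=\ker d$, and let $\bar d:H/K\to\operatorname{Im}d$ be the induced isomorphism. We shall see that $\operatorname{Im}d$ is dual to $H/K$. The determinant $\det\bar d\in\mathbb F_p^\times$ is taken in dual bases, with $\frac1p\mathbb Z/\mathbb Z$ identified with $\mathbb F_p$ by multiplication by $p$. An empty determinant is $1$. The proof includes the fact that $ht_p$ and the Legendre symbol of $\det\bar d$ are well defined.

**Theorem** ([CKKPPY, Theorem 1.1]). *Let $a=\dim H$ and $b=\dim K$, and let $\{\xi_j\}$ be a finite set of $p$-homologically trivial ideals. Then*
$$
\begin{aligned}
&\sum_{\rho\in H}\exp\Big[2\pi i\Big((\rho,\rho)+\sum_j\langle\rho,[\xi_j]\rangle\Big)\Big]\\
&\qquad=p^{(a+b)/2}\left(\frac{\det\bar d}{p}\right) i^{(a-b)(p-1)^2/4}\,
\exp\Big[-2\pi i\cdot\frac14\sum_{j,l}ht_p(\xi_j,\xi_l)\Big].
\end{aligned}
$$
*In the last exponential, $\frac14$ is the inverse of $4$ modulo $p$.*

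## 2. Earlier proofs, and what is new

The proof in [CKKPPY, §2] obtains the symmetry of (1) from three facts.

1. The Bockstein $\delta_2:H^2(X,\mu_p)\to H^3(X,\mu_p)$ satisfies a Leibniz rule. This is proved by identifying étale cohomology with Čech cohomology and computing with Čech cocycles.
2. The map $\delta_2$ vanishes. This is deduced from the computation $H^3(X,\mathbb Z_p(1))\simeq\mathbb Z_p$ for the pro-sheaf $\mathbb Z_p(1)$.
3. The cup product is graded commutative.

It then quotes a formula for Gaussian integrals over finite fields from [Ner].

Later work gives more general symmetry statements. Lipnowski, Sawin and Tsimerman [LST] obtain a reciprocity law for class groups of fields with roots of unity. Morgan and Smith [MS, Propositions 1.3 and 5.6] derive it from their duality identity for Cassels–Tate pairings. Sawin and Wood [SW, §3, Proposition 3.4] work with the Artin–Verdier trace on group cohomology, and prove the Leibniz rule there by a short cochain calculation. The shortest proof I can assemble from the literature is the three-part argument above, carried out in their setting.

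**What is new is the proof of symmetry.** Facts 1–3 are replaced by the single identity (3) below, which is checked in two short computations. The proof uses no Bockstein in degree two, no vanishing statement, no pro-sheaf and no commutativity theorem. It does not use the equality of Čech and étale cohomology.

Beyond the definitions in §1, the only cohomological input is the following standard formalism (see [Mil, Ch. III §§2, 4 and Ch. V §1]). The same map is used to define the arithmetic Chern–Simons action in [Kim].

> **(∗)** Let $\pi=\pi_1(X)$. For finite abelian groups $M$ with trivial action, there are natural maps $H^q(\pi,M)\to H^q(X,M)$ from continuous group cohomology. They respect cup products and connecting maps, and are bijective for $q=1$.

The pieces of the cochain are classical. Its first term is the one behind the usual Leibniz calculation, as in [CKKPPY] and [SW]. Its second term is a case of Steenrod's $\cup_1$-product [St]. That the two cocycles in (3) are cohomologous with $U(1)$ coefficients is familiar in Dijkgraaf–Witten theory [dWP]. What matters here is that the explicit primitive takes values in $\mu_{p^2}\subset\mathcal O_F^\times$. The evaluation of the Gaussian sum is also classical, and we give it in full.

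## 3. Proof

We use continuous cochains of $\pi$ with values in the ring $\mathbb Z/p^2$, and the usual coboundaries
$$\partial u(g,h)=u(h)-u(gh)+u(g),$$
$$\partial c(g,h,k)=c(h,k)-c(gh,k)+c(g,hk)-c(g,h).$$

### Step 1. The pairing in terms of cochains

Choose $\eta\in\mu_{p^2}\subset F$ with $\eta^p=\zeta(1)$. For a 3-cocycle $z$, let $\int z$ be the image of its class under
$$H^3(\pi,\mathbb Z/p^2)\longrightarrow H^3(X,\mathbb Z/p^2)\xrightarrow{\ t\mapsto\eta^t\ }H^3(X,\mathbb G_m)\xrightarrow{\ \operatorname{inv}\ }\mathbb Q/\mathbb Z .$$
By construction, $\int$ is additive and vanishes on coboundaries.

By (∗), we may view $\alpha,\beta\in H$ as homomorphisms $\pi\to\mathbb Z/p$. Choosing representatives of the residue classes, lift them to continuous functions $u,v:\pi\to\mathbb Z/p^2$. Put $U=\partial u$ and $V=\partial v$. Since $\alpha$ and $\beta$ are homomorphisms, $U$ and $V$ take values in $p\mathbb Z/p^2\mathbb Z$. Hence *any value of $U$ times any value of $V$ is zero*.

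The cochain $\eta^v$ lifts $\zeta\circ\beta$ through the $p$-th power map, so $\eta^V$ represents $\delta\zeta_*\beta$. Its cup product with $\alpha$ is represented by $(g,h,k)\mapsto\eta^{u(g)V(h,k)}$. So (1), and the same formula with $\alpha$ and $\beta$ exchanged, read
$$(\alpha,\beta)=\int u(g)V(h,k),\qquad(\beta,\alpha)=\int v(g)U(h,k).\tag{2}$$

### Step 2. The coboundary

We claim that
$$\boxed{\ \partial\big[u(g)v(h)-U(g,h)v(gh)\big](g,h,k)=v(g)U(h,k)-u(g)V(h,k).\ }\tag{3}$$

The coboundary of the first term $u(g)v(h)$ is
$$\big(u(h)-u(gh)\big)v(k)+u(g)\big(v(hk)-v(h)\big)=U(g,h)v(k)-u(g)V(h,k).$$

The definition of $U$ gives $U(g,hk)-U(gh,k)=U(g,h)-U(h,k)$. So the coboundary of the second term $U(g,h)v(gh)$ is
$$U(g,h)\big(v(ghk)-v(gh)\big)-U(h,k)\big(v(ghk)-v(hk)\big)=U(g,h)v(k)-U(h,k)v(g).$$
The equality holds because the two brackets differ from $v(k)$ and $v(g)$ by values of $V$.

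Subtracting the two results proves (3). Applying $\int$ to (3) and using (2) gives
$$(\alpha,\beta)=(\beta,\alpha).$$

### Step 3. Completing the square

Since $\langle\ ,\ \rangle$ is perfect, $K$ is the radical of the symmetric form $(\ ,\ )$. So the form descends to a nondegenerate form on $H/K$, and $\operatorname{Im}d$ is dual to $H/K$. Then $\det\bar d$ is the Gram determinant of this form, which is well defined up to squares. If $[I]=d\sigma$ and $[J]=d\tau$, then $ht_p(I,J)=(\sigma,\tau)$. This depends only on $\sigma$ and $\tau$ modulo $K$, so $ht_p$ is well defined too.

Choose $\sigma_j$ with $d\sigma_j=[\xi_j]$, and put $\sigma=\sum_j\sigma_j$. Then
$$\sum_j\langle\rho,[\xi_j]\rangle=(\rho,\sigma),\qquad\sum_{j,l}ht_p(\xi_j,\xi_l)=(\sigma,\sigma).$$
By symmetry,
$$(\rho,\rho)+(\rho,\sigma)=(\rho+\tfrac12\sigma,\ \rho+\tfrac12\sigma)-\tfrac14(\sigma,\sigma).$$
Write $e(t)=\exp(2\pi it)$. After translating $\rho$, the left side of the theorem becomes
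$$e\Big(-\frac14\sum_{j,l}ht_p(\xi_j,\xi_l)\Big)\cdot Z,\qquad Z=\sum_{\rho\in H}e\big((\rho,\rho)\big).\tag{4}$$

### Step 4. The constant $Z$

Since $p$ is odd, a nonzero symmetric form has a vector $\rho$ with $(\rho,\rho)\neq0$. Splitting off such vectors one at a time gives an orthogonal basis $\rho_1,\dots,\rho_a$ of $H$. Write $(\rho_m,\rho_m)=\lambda_m/p$ with $\lambda_m\in\mathbb F_p$. Then
$$Z=\prod_{m=1}^a\ \sum_{x\in\mathbb F_p}e(\lambda_mx^2/p).$$

The basis vectors with $\lambda_m=0$ span the radical $K$. There are therefore $b$ of them, and each contributes a factor $p$. The product of the other $\lambda_m$ is $\det\bar d$.

Let $G_p=\sum_{x\in\mathbb F_p}e(x^2/p)$. Each $y\in\mathbb F_p$ has $1+\left(\frac yp\right)$ square roots, so for $\lambda\ne0$,
$$\sum_xe(\lambda x^2/p)=\sum_y\Big(\frac yp\Big)e(\lambda y/p)=\Big(\frac\lambda p\Big)G_p .$$
Gauss's formula, proved in the appendix, says that $G_p=i^{(p-1)^2/4}\sqrt p$. Hence
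$$Z=p^b\left(\frac{\det\bar d}{p}\right)G_p^{\,a-b}=p^{(a+b)/2}\left(\frac{\det\bar d}{p}\right)i^{(a-b)(p-1)^2/4}.$$
Substituting this in (4) proves the theorem. ∎

**Remark.** Steps 1 and 2 do not use that $p$ is prime or odd, and the only property of $\operatorname{inv}$ they use is additivity. They therefore also prove the symmetry of the mod $n$ pairing for every $n\ge2$ with $\mu_{n^2}\subset F$, which is [CKKPPY, Lemma 2.2].

## Appendix. Gauss's formula

For completeness we recall Dirichlet's proof (see [Dav, Ch. 2]). For $N\ge1$ put $G_N=\sum_{x=0}^{N-1}e(x^2/N)$. The function $f(t)=\sum_{x=0}^{N-1}e((x+t)^2/N)$ is smooth on $[0,1]$, and $f(0)=f(1)=G_N$. So $G_N$ is the sum over $k\in\mathbb Z$ of the Fourier coefficients
$$\hat f(k)=\int_0^Ne(t^2/N-kt)\,dt=\sqrt N\;i^{-Nk^2}\int_{-k\sqrt N/2}^{(2-k)\sqrt N/2}e(y^2)\,dy .$$
The intervals of integration tile $\mathbb R$ once for even $k$ and once for odd $k$. Thus
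$$G_N=\sqrt N\,(1+i^{-N})\,C,$$
where $C$ is the convergent improper integral $\int_{-\infty}^{\infty}e(y^2)\,dy$. Taking $N=1$ gives $C=1/(1-i)$. So $G_p=\sqrt p$ if $p\equiv1\pmod4$, and $G_p=i\sqrt p$ if $p\equiv3\pmod4$. In both cases $G_p=i^{(p-1)^2/4}\sqrt p$. ∎
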